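\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{exa}[tm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Picbar}{\operatorname{\overline{P}ic}}
\newcommand{\Pstack}{\overline{\mathcal{P}}}
\newcommand{\Pres}{\operatorname{Pres}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
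\newcommand{\tX}{\widetilde{X}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sG}{\mathsf{G}}

\title[The Abel map computes the fundamental group]{The Abel map of any integral curve realizes Poincar\'e duality and computes the fundamental group of the compactified Picard scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a proper, geometrically integral curve with arbitrary singularities over any field, we compute the geometric \'etale fundamental group of the compactified Picard scheme. It is the product of an abelian group and one free profinite group for each singular point. The Abel map surjects onto this group, and on abelianizations it realizes Poincar\'e duality. Kass and Wickelgren proved the duality statement for a curve whose only singularity is an ordinary fold point.

We also compute the fundamental group of the compactified Picard stack of every connected reduced curve, and determine exactly for which reducible curves the duality fails. Both computations follow from a description of the \'etale covers of any closed locus of rank $1$, torsion-free sheaves that is stable under tensoring with line bundles.
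\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine what the Abel map of a singular curve does to fundamental groups. For a smooth proper curve the answer is classical. The Abel map abelianizes the fundamental group, the torsion points of the Picard scheme identify the result with the first cohomology of the curve, and the composite is Poincar\'e duality.

The Abel map $\Ab$ of a singular integral curve $X$ sends a point to its ideal sheaf \cite{AK80}. It takes values in the compactified Picard scheme $\Picbar^{-1}X$, the closure of the line bundle locus in the moduli space of rank $1$, torsion-free sheaves of degree $-1$. Kass and Wickelgren \cite{KW} treat the curve $X$ obtained from a smooth nonproper curve $U$ by pinching the boundary of its smooth completion to one point. Under a separability hypothesis, and for $\ell$ prime to the characteristic, they construct an isomorphism $\sigma\colon \rH^1(U_{\kbar},\Z_\ell(1))\to\rH_1(\Picbar^{-1}X_{\kbar},\Z_\ell)$ and prove
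\begin{equation}\label{eq:KW}
-\text{Poincar\'e Duality}=\sigma^{-1}\circ\rH_1(\Ab).
\end{equation}
Their proof describes $\Picbar^{-1}X$, up to universal homeomorphism, as a projective bundle glued to itself along sections. This description is special to ordinary fold points.

We remove all restrictions on the singularities and on the ground field. We also pass from $\rH_1$ to the whole fundamental group, which is not abelian in general.

\subsection{The main result}
Let $X$ be a proper, geometrically reduced, geometrically connected curve over a field $k$, and let $f\colon\tX\to X_{\kbar}$ be the normalization. Fix a nonempty, finite, Galois stable set $\Sigma\subset X(\kbar)$ containing the singular points. Put
\[
U=X_{\kbar}-\Sigma,\qquad B_x=f^{-1}(x),\qquad b_x=\#B_x,\qquad B=f^{-1}(\Sigma),\qquad A=\Pic^0\tX .
\]
Let $\Lambda\subset\Z^B$ be the group of divisors whose coefficients sum to zero over each $B_x$. Let $\Lambda^0\subset\Lambda$ consist of those that also have degree zero on each component of $\tX$.

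The answer has an abelian ingredient and a nonabelian one. For the first, put $\rH^1(U,\Zhat(1))=\varprojlim\rH^1_{\mathrm{fppf}}(U,\mu_m)$, and let
\[
\cH\subset\rH^1(U,\Zhat(1))
\]
be the subgroup of classes whose residues sum to zero over each $B_x$. Write $\rH_1$ for $\pi_1^{\ab}$. For $\ell\ne\operatorname{char}k$, the Poincar\'e duality map $\wp\colon\rH_1(X_{\kbar})\to\rH^1(U,\Z_\ell(1))$ is defined, with the conventions of \cite[Section~7]{KW}, by
\[
\Tr(c\cup\wp(\gamma))=\langle\gamma,c\rangle\qquad\text{for }c\in\rH^1_c(U,\Z_\ell).
\]
On the right, $c$ is extended by zero to $X_{\kbar}$.

For the second ingredient, view the maximal ideal $\fm_x$ of the complete local ring at $x\in\Sigma$ inside $\prod_{i\in B_x}\kbar[[t_i]]$. There is a finest partition of $B_x$ for which $\fm_x$ is the direct sum of its projections to the parts. We call the parts \textbf{blocks} and write $r_x$ for their number. Thus the singularity is a wedge of $r_x$ germs that are not themselves wedges. An ordinary fold point has $r_x=b_x$. A Gorenstein point has $r_x\le2$, because there $\operatorname{End}(\fm_x)$ exceeds the local ring by length at most $1$.

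Let $F_x$ be the group with generators $z_{SS'}$, indexed by pairs of blocks at $x$, and relations $z_{SS'}z_{S'S''}=z_{SS''}$. It is free of rank $r_x-1$. There is a homomorphism
\[
\rho_x\colon\pi_1(X_{\kbar})\to\widehat F_x
\]
that records a factor $z_{S'S}$ whenever a loop enters $x$ along the block $S$ and leaves along the block $S'$. The rule $z_{S'S}\mapsto e_S-e_{S'}$ identifies $F_x^{\ab}$ with the integer vectors of sum zero indexed by the blocks. Summing coefficients, or residues, over each block gives maps $\Lambda\to F_x^{\ab}$ and $\cH\to\widehat F_x^{\ab}$. We base fundamental groups at a point $u\in U$ and at $\Ab(u)$.

\begin{tm}\label{Thm:Main}
Let $X$ be a proper, geometrically integral curve over any field. Then $\pi_1(\Ab)\colon\pi_1(X_{\kbar})\to\pi_1(\Picbar^{-1}X_{\kbar})$ is surjective, and there is a canonical isomorphism
\[
(\tau,(\tau_x)_x)\colon\ \pi_1(\Picbar^{-1}X_{\kbar})\ \xrightarrow{\ \cong\ }\ \cH\times_{\prod_x\widehat F_x^{\ab}}\prod_x\widehat F_x .
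\]
It satisfies $\tau_x\circ\pi_1(\Ab)=\rho_x$, and the $\ell$-adic component of $\tau\circ\pi_1(\Ab)$ is $-\wp$ for every $\ell\neq\operatorname{char}k$. As an abstract profinite group,
\[
\pi_1(\Picbar^{-1}X_{\kbar})\cong\pi_1(A)\times\prod_{x\in\Sigma}\bigl(\Zhat^{\,b_x-r_x}\times\widehat F_x\bigr).
\]
\end{tm}

Abelianizing, we obtain:

\begin{cor}\label{Cor:Main}
For such a curve, $\rH_1(\Ab)$ is an isomorphism, including on $p$-primary parts in characteristic $p$. The map $\tau$ induces a Galois equivariant isomorphism $\rH_1(\Picbar^{-1}X_{\kbar})\to\cH$, whose inverse $\sigma$ satisfies \eqref{eq:KW}. The group $\pi_1(\Picbar^{-1}X_{\kbar})$ is abelian if and only if $r_x\le2$ for all $x$.
\end{cor}

When $\Sigma$ is one point, $\cH=\rH^1(U,\Zhat(1))$. So the corollary contains the main theorem of \cite{KW}, and shows that the separability hypothesis there is unnecessary.

\subsection{New results about reducible curves}
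When $X_{\kbar}$ is reducible, the Abel map takes values in the stack $\cM$ of torsion-free sheaves on $X_{\kbar}$ having rank $1$ on each component. Let $\Pstack\subset\cM$ be the closure of the line bundle locus. A superscript $-1$ denotes the part where $\chi(I)=\chi(\cO_X)-1$.

\begin{tm}\label{Thm:Reduced}
Let $X$ be a proper, geometrically reduced, geometrically connected curve. Then $\cM^{-1}$ and $\Pstack^{-1}$ are connected, and
\[
\pi_1(\cM^{-1})\cong\cH,\qquad\pi_1(\Pstack^{-1})\cong\pi_1(A)\times\widehat K,\qquad\text{where }K=\Lambda^0\times_{\prod_xF_x^{\ab}}\prod_xF_x .
\]
The first isomorphism is canonical. Through it, the Abel map induces an isomorphism $\rH_1(X_{\kbar})\to\cH$ whose $\ell$-adic component is $-\wp$ for every $\ell\ne\operatorname{char}k$.
\end{tm}

Thus the Abel map to $\cM^{-1}$ always realizes Poincar\'e duality. One might expect the same for $\Pstack^{-1}$, but its homology can be too large. To say when, let $X_{\Sigma'}$ be the partial normalization of $X_{\kbar}$ that pulls apart the wedge summands at the points of a subset $\Sigma'\subset\Sigma$.

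\begin{tm}\label{Thm:Criterion}
The map $\rH_1(\Ab)\colon\rH_1(X_{\kbar})\to\rH_1(\Pstack^{-1})$ fails to be an isomorphism if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $X_{\{x\}}$ is disconnected for some $x$ with $r_x\ge3$;
\item[(ii)] there is a nonempty $\Sigma'\subset\Sigma$ such that each connected component of $X_{\Sigma'}$ passes through exactly two points of $\Sigma'$, and at least three of these components pass through each point of $\Sigma'$.
\end{enumerate}
\end{tm}

For instance, duality holds for every reduced Gorenstein curve. It fails for three projective lines joined at two ordinary $3$-fold points.

All of these results rest on Theorem~\ref{Thm:Structure}, which applies to any closed subset $W\subset\cM$ stable under tensoring with line bundles. It identifies the covers of $W$ with the covers of $\Pic\tX$ that are equivariant for an explicit finitely presented group. The geometric input is that an irreducible closed set of lattices stable under the local units is simply connected, however singular it is.

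\subsection{Connections with autoduality and other work}
As explained in \cite{KW}, an isomorphism $\Pic^0\Picbar X\cong\Pic^0X$ induced by the Abel map gives an isomorphism on $\rH^1(-,\Z_\ell)$. Such autoduality theorems were proved by Esteves--Gagn\'e--Kleiman \cite{EGK} for double points, by Arinkin \cite{Ari} for integral curves with planar singularities, and by Melo--Rapagnetta--Viviani \cite{MRV} for fine compactified Jacobians of reduced curves with planar singularities. Planar singularities have $r_x\le2$, so neither nonabelian free groups nor the failures in Theorem~\ref{Thm:Criterion} occur there.

Several of our tools are borrowed. The presentation stack extends the presentation schemes of \cite{OS,AK90,KW}. Spaces of lattices were used to study compactified Jacobians by Rego \cite{Rego}, and to construct abelian coverings of them by Laumon \cite{Lau}. The relation between torus orbits and matroids is due to Gelfand--Goresky--MacPherson--Serganova \cite{GGMS}, and moment polytopes were applied to Hilbert schemes of curves with fold points by R\'ios Ortiz--Sendra-Arranz \cite{RS}. The use of unipotent fixed loci goes back to Fogarty \cite{Fog} and Horrocks \cite{Hor}. The graph theory in Section~\ref{Sec:Reducible} was suggested by the role of theta subgraphs and $2$-cuts in the first homology of graph braid groups \cite{KP}.

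\subsection{Concluding remarks}
We use the theorem of Kass and Wickelgren once, to compare monodromy with cup product on a smooth curve. The computation of the fundamental groups does not depend on it. In characteristic $p$ we prove that the $p$-primary part of $\tau\circ\rH_1(\Ab)$ is an isomorphism, but we do not compare it with a cup product in flat cohomology. For reducible curves we impose no stability condition.

The paper is organized as follows. Section~\ref{Sec:Lattices} studies orbit closures of lattices. Section~\ref{Sec:Pres} constructs the presentation stack and describes covers by descent. Section~\ref{Sec:Pi1} computes the fundamental groups, and Section~\ref{Sec:Abel} computes the effect of the Abel map, proving Theorems~\ref{Thm:Main} and~\ref{Thm:Reduced}. Section~\ref{Sec:Reducible} proves Theorem~\ref{Thm:Criterion}.

\section*{Conventions}

From now on $k=\kbar$.

A \textbf{cover} is a finite \'etale morphism, and $V_y$ is the fiber of a cover $V$ at $y$. Paths compose from right to left. A hat on a group denotes profinite completion. Closed subsets have the reduced structure.

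We use the following three results.

\textbf{Descent.} Covers are insensitive to nilpotents, and satisfy effective descent along proper surjections of noetherian schemes \cite[IX, 4.10 and 4.12]{SGA1}. By working on smooth charts, the same holds for representable proper surjections of algebraic stacks locally of finite type over $k$.

\textbf{K\"unneth formula.} If $Y$ and $Z$ are connected $k$-schemes of finite type and $Y$ is proper, then $\pi_1(Y\times Z)=\pi_1(Y)\times\pi_1(Z)$ \cite[X, 1.7]{SGA1}.

\textbf{Unipotent fixed loci.} If a smooth connected unipotent group acts linearly on a connected projective $k$-scheme, then the fixed locus is nonempty and connected \cite{Fog,Hor}.

\section{Orbit closures of lattices}\label{Sec:Lattices}

Here we prove the local results. Choose a uniformizer $t_i$ at each $i\in B$ and put
\[
\tO=\prod_{i\in B}k[[t_i]]\ \supset\ O=\prod_{x\in\Sigma}\widehat{\cO}_{X,x}.
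\]
Write $t=(t_i)_i$. For $a\in\Z^B$, write $t^a=(t_i^{a_i})_i$ and $\tO(a)=t^{-a}\tO$.

A \textbf{lattice} is a $k$-subspace $N$ with $t^n\tO\subset N\subset t^{-n}\tO$ for some $n\geq1$. For fixed $n$, the lattices form a disjoint union of Grassmannians $\Gr_n$. The units of $\tO$ act on it through the connected commutative group
\[
G=(\tO/t^{2n}\tO)^\times=T\times G_u,
\]
where $T=\mathbb G_m^B$ and $G_u$ is unipotent. The integer $n$ may be enlarged freely. Since the units span $\tO$, the fixed lattices are the $\tO(a)$.

A \textbf{stable set} is a closed $G$-stable subset $Y$ of some $\Gr_n$. Put
\[
P(Y)=\{a\in\Z^B:\tO(a)\in Y\}.
\]
By Borel's fixed point theorem, $P(Y)$ is nonempty if $Y$ is.

The Pl\"ucker coordinates of $N/t^n\tO$ are indexed by sets of monomials $t_i^m$ with $-n\le m<n$. Give a set the \textbf{weight} $a$ if it contains $n+a_i$ monomials in $t_i$ for each $i$. Let $P(N)$ be the set of weights of the nonzero coordinates of $N$. Up to a shift, these are the $T$-weights of the Pl\"ucker vector. Hence $P(N)$ is constant on $G$-orbits, the condition $a\in P(N)$ is open, and $P(\tO(a))=\{a\}$.

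A \textbf{root} is a vector $e_j-e_i\in\Z^B$ with $i\ne j$. A \textbf{walk} is a finite sequence in $\Z^B$ whose consecutive differences are roots. If $a'-a$ is a root, the lattices strictly between $\tO(a)\cap\tO(a')$ and $\tO(a)+\tO(a')$ form a projective line $\mathbb P_{a,a'}$.

\begin{lm}\label{Lem:GIT}
Let $Y$ be a stable set, and let $\phi\colon Y'\to Y$ be a finite $G$-equivariant morphism with $Y'$ reduced. Let $a,a'\in\Z^B$ be equal or differ by a root, and put $c=(a+a')/2$. Let $Y'_c$ be the open set of $y$ such that $c$ lies in the convex hull of $P(\phi(y))$.
\begin{enumerate}
\item If $a=a'$, each connected component of $Y'_c$ has exactly one point over $\tO(a)$.
\item If $a\ne a'$ and $Y'_c\neq\emptyset$, then $\mathbb P_{a,a'}\subset Y$.
\end{enumerate}
\end{lm}

\begin{proof}
The set $Y'_c$ is the $T$-semistable locus for the pullback of the square of the Pl\"ucker bundle, with linearization twisted by a suitable character \cite[Theorems~1.19 and~2.1]{MFK}. It has a projective good quotient, each fiber of which is connected and contains a unique closed $T$-orbit. So a connected component $C$ of $Y'_c$ has a connected projective quotient $Q$. Since $G_u$ commutes with $T$, it acts linearly on $Q$, and $Q^{G_u}$ is nonempty and connected.

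Let $Ty$ be the closed orbit over a point of $Q^{G_u}$. Then $G_u$ preserves $Ty$. A morphism from an affine space to a torus is constant, so $G_u$ fixes $y$. Hence $N=\phi(y)$ is stable under $1+t\tO$. Writing $\tO N=\tO(d)$, we get
\[
t\tO(d)\subset N\subset\tO(d),\qquad P(N)\subset\prod_{l\in B}\{d_l-1,d_l\}.
\]
Suppose $c_l$ is an integer. Then it is an extreme value of the $l$th coordinate on $P(N)$. So one of the two limits of $y$ under the $l$th factor of $T$ still lies in $Y'_c$. This limit lies in the closed orbit $Ty$, so the $l$th factor fixes $y$. Therefore $N$ is the direct sum of $t_l^{-c_l}k[[t_l]]$ and a lattice in the other coordinates.

If $a=a'$, this shows $N=\tO(a)$. Conversely, the points of $C$ over $\tO(a)$ are finite in number and $G$-fixed, so they have distinct images in $Q^{G_u}$. Thus they are in bijection with $Q^{G_u}$, and there is exactly one.

If $a'-a=e_j-e_i$, then $\{d_l-1,d_l\}=\{a_l,a'_l\}$ for $l=i,j$. So $N$ lies between $\tO(a)\cap\tO(a')$ and $\tO(a)+\tO(a')$. It is not a fixed lattice, because $c$ is not integral. Its $T$-orbit is therefore dense in $\mathbb P_{a,a'}$.
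\end{proof}

\begin{pr}\label{Prop:Stable}
Let $Y$ be a nonempty stable set.
\begin{enumerate}
\item We have $P(N)\subset P(Y)$ for all $N\in Y$. If $Y$ is irreducible, equality holds for general $N$, and $\mathbb P_{a,a'}\subset Y$ whenever $a,a'\in P(Y)$ differ by a root. In particular, $P(\overline{GN})=P(N)$.
\item If $Y$ is connected, any two points of $P(Y)$ are joined by a walk in $P(Y)$.
\item If $Y$ is irreducible, it is simply connected.
\end{enumerate}
\end{pr}

\begin{proof}
(1) The inclusion is Lemma~\ref{Lem:GIT}(1) with $Y'=Y$. Equality for general $N$ follows because the condition $a\in P(N)$ is open. The statement about lines then follows from Lemma~\ref{Lem:GIT}(2).

(2) The nonzero Pl\"ucker coordinates of a lattice are the bases of a matroid. Any two bases are connected by exchanges of one element, and an exchange changes the weight by a root or by zero. By (1), this settles the irreducible case. In general, the irreducible components of $Y$ are stable, and two that meet share a fixed point.

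(3) Let $Y'\to Y$ be a connected cover. Its pullback by the action map $G\times Y\to Y$ is trivial on $G\times\{y_0\}$ for a fixed point $y_0$. By the K\"unneth formula, this pullback is isomorphic to $G\times Y'$ by a unique isomorphism that is the identity over $\{1\}\times Y$. This lifts the action of $G$ to $Y'$, the axioms for an action following from uniqueness.

Let $a\in P(Y)$. Each connected component of $Y'_a$ is a cover of the irreducible set $Y_a$. It has degree $1$ by Lemma~\ref{Lem:GIT}(1), so it is irreducible. Hence distinct irreducible components of $Y'$ do not meet over any $\tO(a)$. If they met at all, their intersection would contain a $G$-fixed point. So $Y'$ is irreducible. Then $Y'_a$ is connected, and the cover has degree $1$.
\end{proof}

These results hold for any finite index set, in particular for $B_x$ in place of $B$. Put $Q_x=P(\fm_x)\subset\Z^{B_x}$.

\begin{lm}\label{Lem:Weights}
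We have $P(O)=\prod_{x\in\Sigma}\bigl(Q_x+\{e_i:i\in B_x\}\bigr)$. The sum of the coordinates over any block is constant on $Q_x$. The blocks are the connected components of the graph on $B_x$ in which $i$ and $j$ are adjacent when $e_j-e_i$ is a difference of two points of $Q_x$.
\end{lm}

\begin{proof}
We have $\widehat\cO_{X,x}=k\cdot1\oplus\fm_x$. The element $1$ is the sum of the monomials $t_i^0$ for $i\in B_x$, while $\fm_x$ involves only positive exponents. So no cancellation occurs when the Pl\"ucker vector of $\fm_x$ is wedged with $1$. This gives the first statement.

For $S\subset B_x$, the ideal $\fm_x$ splits along $S$ and its complement exactly when it is fixed by the one-parameter subgroup scaling the coordinates in $S$. This happens exactly when $\sum_{i\in S}a_i$ is constant on $Q_x$. By Proposition~\ref{Prop:Stable}(2), that is equivalent to no edge of the graph leaving $S$.
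\end{proof}

\section{Construction of the presentation stack}\label{Sec:Pres}

Here we spread a stable set out over $\Pic\tX$ and use the result to describe covers. Call a lattice \textbf{admissible} if it is an $O$-submodule, and a stable set admissible if all its points are. We regard $B$ and the elements of $\Z^B$ as divisors on $\tX$.

\begin{df}
Let $Y\subset\Gr_n$ be admissible. The \textbf{presentation stack} $\Pres(Y)$ parametrizes pairs $(L,I)$, where $L$ is a line bundle on $\tX$ and
\begin{equation}\label{eq:sandwich}
f_*L(-nB)\subset I\subset f_*L(nB)
\end{equation}
is a subsheaf that corresponds to a point of $Y$ under a trivialization of $L|_{2nB}$. More precisely, it is the bundle with fiber $Y$ over the stack of line bundles on $\tX$ that is associated to the $G$-torsor of such trivializations. It has morphisms
\[
p\colon\Pres(Y)\to\Pic\tX,\quad(L,I)\mapsto L,\qquad\qquad q\colon\Pres(Y)\to\cM,\quad(L,I)\mapsto I.
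\]
\end{df}

The definition does not depend on $n$. Each $a\in P(Y)$ gives a section $L\mapsto(L,f_*L(a))$ of the bundle.

\begin{lm}\label{Lem:Pres}
Let $Y$ and $Y'$ be admissible stable sets.
\begin{enumerate}
\item Pullback of covers by $p$ is fully faithful if $Y$ is connected, and an equivalence if $Y$ is irreducible.
\item The morphism $q$ is representable and proper.
\item The maps $(L,I)\mapsto((L,I),(L(\lambda),I))$ identify $\coprod_{\lambda\in\Z^B}\Pres(Y\cap t^{-\lambda}Y')$ with the reduction of $\Pres(Y)\times_{\cM}\Pres(Y')$. The analogous statement holds for triple products.
\item Every closed subset of $\cM$ stable under tensoring with line bundles is the image of some $\Pres(Y)$. The image of $\Pres(\overline{GO})$ is $\Pstack$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) The stack of line bundles on $\tX$ is the product of $\Pic\tX$ with the classifying stack of a torus, so it has the same covers as $\Pic\tX$. Over it, $\Pres(Y)$ is locally a product with $Y$. Apply the K\"unneth formula and Proposition~\ref{Prop:Stable}(3).

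(2) Since $L|_U=I|_U$, an automorphism of $(L,I)$ is determined by its effect on $I$. So $q$ is representable. In a quasi-compact family of sheaves $I$, both $h^0(I)$ and $\chi(I)$ are bounded. By \eqref{eq:sandwich}, the degree of $L$ on each component is then bounded above and the total degree is bounded below. Only finitely many multidegrees occur, so $q$ is of finite type.

We check the valuative criterion. Let $I$ be a family over a discrete valuation ring $R$, with a presentation $(L_\eta,I_\eta)$ over the fraction field. Glue $L_\eta$ to $I|_{U_R}$. This gives a line bundle on the complement of finitely many closed points in the regular surface $\tX_R$, and it extends uniquely to a line bundle $L$. The sheaves $I$ and $f_*L(\pm nB)$ have depth $2$ at the omitted points of $X_R$, so the inclusions \eqref{eq:sandwich} extend uniquely. They are isomorphisms over $U_R$, so they remain injective on the torsion-free special fibers. Hence the quotients are flat over $R$. Since $Y$ is closed, $(L,I)$ is an $R$-point of $\Pres(Y)$.

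(3) Let $(L,I)$ and $(L',I')$ be presentations. An isomorphism $I\cong I'$ restricts to $L|_U\cong L'|_U$, which extends to $L(\lambda)\cong L'$ for a unique $\lambda$. If $I$ has lattice $N$ with respect to $L$, it has lattice $t^\lambda N$ with respect to $L(\lambda)$. So the stated maps have disjoint images that cover the fiber product. They are closed immersions, because their composites with the first projection are, and this projection is representable and separated. Finally, $Y\cap t^{-\lambda}Y'$ is empty unless $\lambda\in P(Y)-P(Y')$, so the union is finite. Triple products are treated in the same way.

(4) For an admissible lattice $N$, let $I_N$ be the sheaf that equals $\cO_U$ on $U$ and has completed stalks $N$. A formal trivialization of $L$ along $B$ determines a line bundle $M\subset f_*L$ on $X$ with lattice $O$, and every line bundle on $X$ arises in this way. In this trivialization, the sheaf with lattice $N$ is $I_N\otimes M$. So the image of $\Pres(Y)$ consists of the $I_N\otimes M$ with $N\in Y$ and $M\in\Pic X$. Together with (2), this proves the second assertion.

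Now fix $n$ with $t^n\tO\subset O$. Every $I$ in $\cM$ satisfies \eqref{eq:sandwich} with $L=f^*I/\text{torsion}$. Hence a closed invariant subset $W$ is the image of $\Pres(Y)$ for $Y=\{N\in\Gr_n\text{ admissible}:I_N\in W\}$. This set is $G$-stable because $I_{gN}\cong I_N\otimes I_{gO}$.
\end{proof}

Fix a finite nonempty family of irreducible admissible stable sets $Y_\alpha$. Put $P_\alpha=P(Y_\alpha)$, and let $W\subset\cM$ be the union of the images of the $\Pres(Y_\alpha)$.

\begin{df}
The group $\Gamma$ has a generator $g_\nu$ for each root $\nu$ that is a difference of two points of the same $P_\alpha$. It has a relation
\[
g_{a_m-a_{m-1}}\cdots g_{a_2-a_1}\,g_{a_1-a_0}=1
\]
for each closed walk $a_0,a_1,\dots,a_m=a_0$ contained in one $P_\alpha$. For $a,a'\in P_\alpha$, write $w_\alpha(a',a)\in\Gamma$ for the corresponding product along any walk in $P_\alpha$ from $a$ to $a'$.
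\end{df}

Sending $g_\nu$ to $\nu$ defines a homomorphism $\gamma\mapsto\overline\gamma$ from $\Gamma$ to $\Z^B$. It takes values in $\Lambda$, because an admissible lattice is a product over the points of $\Sigma$. Let $\Gamma$ act on $\Pic\tX$ by the translations $L\mapsto L(\overline\gamma)$.

\begin{tm}\label{Thm:Structure}
Pullback by $L\mapsto f_*L$ extends to an equivalence $\cF\mapsto V$ from covers of $W$ to $\Gamma$-equivariant covers of $\Pic\tX$.

The inverse is as follows. Choose $o_\alpha\in P_\alpha$. The pullback of $\cF$ to $\Pres(Y_\alpha)$ is the pullback of $V$ by $(L,I)\mapsto L(o_\alpha)$. For a connected component $C$ of $Y_\alpha\cap t^{-\lambda}Y_\beta$, the descent datum $V_{L(o_\alpha)}\to V_{L(\lambda+o_\beta)}$ on $\Pres(C)$ is the action of
\begin{equation}\label{eq:datum}
w_\beta(o_\beta,a-\lambda)\,w_\alpha(a,o_\alpha)\qquad\text{for any }a\in P(C).
\end{equation}
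\end{tm}

\begin{proof}
Let $\cF$ be a cover of $W$, and let $V$ be its pullback, so that $V_L=\cF_{f_*L}$. By Lemma~\ref{Lem:Pres}(1), the pullback of $\cF$ to $\Pres(Y_\alpha)$ comes from $\Pic\tX$. Comparing its restrictions to the sections given by $a,a'\in P_\alpha$ yields an automorphism of $V$ covering translation by $a'-a$. On fibers it is the transport
\[
V_{L(a)}\to V_{L(a')}
\]
inside the simply connected fiber of $\Pres(Y_\alpha)$ over $L$. These transports compose transitively.

Suppose $\nu=a'-a$ is a root. By Proposition~\ref{Prop:Stable}(1), the transport can be computed along the line of sheaves between $f_*L(a)\cap f_*L(a')$ and $f_*L(a)+f_*L(a')$. This line depends only on $L(a)$ and $\nu$. So the automorphism depends only on $\nu$, and we let $g_\nu$ act by it. Transitivity gives the relations of $\Gamma$, and shows that in general the transport is $w_\alpha(a',a)$.

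Now identify the pullback of $\cF$ to $\Pres(Y_\alpha)$ using the section $o_\alpha$. By Lemma~\ref{Lem:Pres}(1), the descent datum on $\Pres(C)$ is determined by its restriction to the section given by any $a\in P(C)$. There it is \eqref{eq:datum}, by the preceding paragraph.

Conversely, let $V$ be a $\Gamma$-equivariant cover. Two points $a,a'\in P(C)$ are joined by a walk in $P(C)\subset P_\alpha\cap(P_\beta+\lambda)$, by Proposition~\ref{Prop:Stable}(2). Hence $w_\alpha(a',a)=w_\beta(a'-\lambda,a-\lambda)$, and \eqref{eq:datum} does not depend on $a$. By Lemma~\ref{Lem:Pres}(3), it defines an isomorphism on the reduced double fiber product of $\coprod\Pres(Y_\alpha)$ over $W$. On a connected component of a triple intersection, choose one fixed point and use it to compute all three isomorphisms. The middle factors cancel, which is the cocycle condition. By Lemma~\ref{Lem:Pres}(2) and descent, we obtain a cover $\cF$ of $W$.

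It remains to recover $V$ from this $\cF$. For $a\in P_\alpha$, the element $w_\alpha(a,o_\alpha)$ gives an isomorphism $\cF_{f_*L(a)}=V_{L(o_\alpha)}\to V_{L(a)}$, algebraic in $L$. By \eqref{eq:datum} it depends only on $L(a)$, and not on $\alpha$ or $a$. It carries transport from $a$ to $a'$ to the action of $w_\alpha(a',a)$, so it is equivariant. Both constructions are functorial, and so they are inverse equivalences.
\end{proof}

\section{The fundamental group of the compactified Picard stack}\label{Sec:Pi1}

Here we turn Theorem~\ref{Thm:Structure} into a computation of $\pi_1$. We begin with the cohomology of $U$, following the construction in \cite[Theorem~5.1]{KW}.

Let $\widetilde A$ be the group of sequences $\xi=(\xi_m)_{m\ge1}$ in $A(k)$ with $\xi_{mm'}^{\otimes m'}\cong\xi_m$. We write it additively. By the Serre--Lang theorem \cite[Section~18]{Mum}, every connected cover of $A$ is dominated by some multiplication map $A\to A$. Hence the \'etale paths in $\Pic\tX$ from $L$ to $L'$ are identified with the $\xi\in\widetilde A$ satisfying $\xi_1\cong L'\otimes L^{-1}$. This identification is invariant under translation and takes composition to addition. In particular, $\pi_1(A)$ consists of the $\xi$ with $\xi_1$ trivial. Put
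\[
\Theta=\{(\xi,D)\in\widetilde A\times\Z^B:\xi_1\cong\cO_{\tX}(-D)\},\qquad\Theta^0=\{(\xi,D)\in\Theta:D\in\Lambda^0\}.
\]
Since $A(k)$ is divisible, $\Theta^0$ is an extension of the free abelian group $\Lambda^0$ by $\pi_1(A)$.

A class in $\rH^1_{\mathrm{fppf}}(U,\mu_m)$ is a line bundle $M$ on $U$ with a trivialization of $M^{\otimes m}$. After extending $M$ to $\tX$, the trivialization extends to an isomorphism $M^{\otimes m}\cong\cO(-D)$ with $D\in\Z^B$. The \textbf{residue} of the class is $D$ modulo $m$. Thus $(\xi,D)\mapsto(\xi_m|_U)_m$ defines a homomorphism
\[
\theta\colon\Theta\to\rH^1(U,\Zhat(1)).
\]
The choice of isomorphism $\xi_m^{\otimes m}\cong\cO(-D)$ is irrelevant, as $k^\times$ is divisible.

\begin{lm}\label{Lem:Theta}
The map $\theta$ induces an isomorphism $\varprojlim\Theta^0/m\Theta^0\cong\cH$. In particular, the residue gives an exact sequence $0\to\pi_1(A)\to\cH\to\Lambda^0\otimes\Zhat\to0$.
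\end{lm}

\begin{proof}
The set $B$ meets every component of $\tX$, so $M$ above extends to a point of $A$. Hence $\Theta\to\rH^1_{\mathrm{fppf}}(U,\mu_m)$ is surjective. An element $(\xi,D)$ lies in the kernel exactly when $D=mD'$ and $\xi_m\cong\cO(-D')$ for some $D'$. In that case it is $m$ times $((\xi_{mm'})_{m'},D')$. So $\Theta/m\Theta\cong\rH^1_{\mathrm{fppf}}(U,\mu_m)$. Pass to the limit and impose the conditions on residues, using that $\Zhat$ is flat over $\Z$.
\end{proof}

Return to $W$ and $\Gamma$. Let $\Gamma^0\subset\Gamma$ be the preimage of $\Lambda^0$, and put
\[
\Pi=\Theta^0\times_{\Lambda^0}\Gamma^0\cong\pi_1(A)\times\Gamma^0 .
\]
The isomorphism comes from a splitting of $\Theta^0\to\Lambda^0$. We give $\Gamma^0$ the discrete topology.

\begin{pr}\label{Prop:Pi}
Suppose $\Gamma\to\Lambda$ is surjective. Then $W^{-1}$ is connected and $\pi_1(W^{-1})\cong\widehat\Pi$.
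\end{pr}

\begin{proof}
Theorem~\ref{Thm:Structure} matches covers of $W^{-1}$ with equivariant covers of the part of $\Pic\tX$ where $\chi(L)=\chi(\cO_X)-1$. Since $X$ is connected, $\Lambda$ acts transitively on the components of this part, with stabilizer $\Lambda^0$. So we are classifying $\Gamma^0$-equivariant covers $V$ of the component containing a chosen point $L_0$.

An element $(\xi,\overline\gamma,\gamma)\in\Pi$ acts on $V_{L_0}$ by applying $\gamma$ and then returning from $L_0(\overline\gamma)$ to $L_0$ along $\xi$. These two operations commute, by translation invariance, so this is an action. A cover is the same as a finite continuous $\pi_1(A)$-set. Once $\xi$ is chosen, a lift of translation by $\overline\gamma$ is the same as an automorphism of this set. Choosing $\xi$ by the splitting shows that equivariant covers are the same as finite continuous $\Pi$-sets.
\end{proof}

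Define $\tau\colon\pi_1(W^{-1})\to\cH$ by completing $\Pi\to\Theta^0\xrightarrow{\theta}\cH$. A change of $L_0$ only conjugates the factor $\Gamma^0$ by an element of $\Gamma$, and so does not affect $\tau$. The construction is also compatible with enlarging the family of $Y_\alpha$. Thus $\tau$ is canonical, is compatible with inclusions of subsets $W$, and commutes with Galois conjugation.

We now compute $\Gamma$ in the two cases of interest. Write $g_{ji}=g_{e_j-e_i}$ and $g_{ii}=1$, and let $[i]$ denote the block containing $i$. For each $x$ choose a branch $i_x\in B_x$, and put $z_S=z_{[i_x]S}\in F_x$.

\begin{lm}\label{Lem:Gamma}\leavevmode
\begin{enumerate}
\item For the single stable set $\overline{GO}$, the rule $g_{ji}\mapsto(e_j-e_i,\,z_{[j]}z_{[i]}^{-1})$ defines an isomorphism
\[
\Gamma\cong\Lambda\times_{\prod_xF_x^{\ab}}\prod_xF_x\cong\prod_x\bigl(\Z^{b_x-r_x}\times F_x\bigr).
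\]
\item For the irreducible components of the set of all admissible lattices in $\Gr_n$, where $t^n\tO\subset O$, the map $\Gamma\to\Lambda$ is an isomorphism.
\end{enumerate}
\end{lm}

\begin{proof}
(1) By Lemma~\ref{Lem:Weights}, the generators are the $g_{ji}$ with $i,j$ in the same $B_x$. Generators belonging to different points $x$ commute, because $P(O)$ is a product. For $c\in Q_x$, the triangle with vertices $c+e_i$, $c+e_j$, $c+e_l$ gives
\begin{equation}\label{eq:triangle}
g_{lj}g_{ji}=g_{li}.
\end{equation}
Suppose $c$ and $c'=c+e_j-e_i$ both lie in $Q_x$. The closed walk through $c+e_l$, $c+e_m$, $c'+e_m$, $c'+e_l$ shows that $g_{ji}$ commutes with every $g_{ml}$. By Lemma~\ref{Lem:Weights} and \eqref{eq:triangle}, it follows that $g_{ji}$ is central whenever $[i]=[j]$.

Next we check that the rule is well defined. The $x$-component of $a\in P(O)$ has the form $c+e_l$. Since block sums are constant on $Q_x$, the block $S_x(a)=[l]$ is determined by $a$. Consider a step $a'-a=e_j-e_i$. If $i$ and $j$ lie in different blocks at $x$, then $S_x(a)=[i]$ and $S_x(a')=[j]$. Otherwise $S_x(a)=S_x(a')$. In both cases the $F_x$-component assigned to the step is $z_{S_x(a')}z_{S_x(a)}^{-1}$. These cancel around a closed walk.

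Choose a branch $i_S$ in each block $S$, taking $i_x$ in its own block. The fiber product is the direct product of the free abelian group on the $(e_i-e_{i_S},1)$, for $i\in S-\{i_S\}$, and, for each $x$, the free group on the $(e_{i_S}-e_{i_x},z_S)$, for $S\ne[i_x]$. These elements are the images of the $g_{i\,i_S}$ and the $g_{i_S\,i_x}$. The latter generate $\Gamma$ by \eqref{eq:triangle}, and we have shown that they satisfy the commutation relations defining the direct product. So the map is an isomorphism.

(2) By Proposition~\ref{Prop:Stable}(1), the set $P(N)$ of any admissible $N\in\Gr_n$ lies in some $P_\alpha$. So we have the same generators as in (1), and the relations found there still hold. For distinct $i,j,l\in B_x$, the lattice
\[
N=\{h\in\tO:h_i(0)+h_j(0)+h_l(0)=0\}
\]
is admissible and has $P(N)=\{-e_i,-e_j,-e_l\}$. This triangle gives $g_{ji}g_{lj}=g_{li}$. Comparing with \eqref{eq:triangle}, we see that $g_{ji}$ commutes with $g_{lj}$, hence with $g_{li}$. Thus $\Gamma$ is generated by the commuting elements $g_{j\,i_x}$ with $j\neq i_x$, and these map to a basis of $\Lambda$.
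\end{proof}

\section{The Abel map and Poincar\'e duality}\label{Sec:Abel}

In this section $Y=\overline{GO}$, so $W=\Pstack$. We compute $\pi_1(\Ab)$ and prove the main theorem.

By descent along $f$, a cover of $X$ is a cover of $\tX$ with a transitive system of bijections between its fibers over the points of each $B_x$. Call the passage from $i$ to $j$ in $B_x$ a \textbf{jump}. An \textbf{elementary loop} at $u$ is a finite composite of jumps and of paths in $\tX$ with ends in $B\cup\{u\}$. This description of covers shows that elementary loops are dense in $\pi_1(X)$, and it defines $\rho_x$. It also gives an exact sequence
\begin{equation}\label{eq:H1X}
0\to\rH_1(\tX)\to\rH_1(X)\to\Lambda^0\otimes\Zhat\to0 .
\end{equation}
Here $\rH_1(\tX)$ is the sum over the components. The last map sends an elementary loop to $\sum\partial\delta$, where $\delta$ runs over its paths and $\partial\delta=y'-y$ for a path from $y$ to $y'$.

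Let $\xi(\delta)\in\widetilde A$ be the image of $\delta$ under the Abel map $y\mapsto\cO(-y)$ of $\tX$. Then $\xi(\delta)_1\cong\cO(-\partial\delta)$. On loops, $\xi$ induces the classical isomorphism $\rH_1(\tX)\cong\pi_1(A)$ \cite[Proposition~9.1]{Mil}.

Choose $c_x\in Q_x$, and put $o=\sum_x(c_x+e_{i_x})\in P(O)$. In Proposition~\ref{Prop:Pi}, take $L_0=\cO(o-u)$.

\begin{pr}\label{Prop:Abel}
The image of an elementary loop under $\pi_1(\Ab)$ is the element
\[
\Bigl(\sum\xi(\delta),\ \sum\partial\delta,\ \prod h_{ji}\Bigr)\in\Pi,\qquad h_{ji}=g_{j\,i_x}^{-1}\,g_{i\,i_x}.
\]
The sums are over its paths, and the ordered product is over its jumps from $i$ to $j$. The isomorphism of Lemma~\ref{Lem:Gamma}(1) sends $h_{ji}$ to $(e_i-e_j,\,z_{[j][i]})$.
\end{pr}

\begin{proof}
We lift the Abel map, as \cite[Section~4]{KW} does for fold points. The ideal of the graph of $f$ in $X\times\tX$ lies between the direct images of $\cO(-\Delta-nB)$ and $\cO(-\Delta)$, where $\Delta$ is the diagonal of $\tX\times\tX$ and $t^n\tO\subset O$. The inclusions are injective on fibers, so the quotients are flat over $\tX$. We obtain a family of presentations
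\[
y\mapsto(\cO(-y),I_{f(y)}).
\]
For $y\notin B$ the lattice is $O$. So this is a morphism $\tX\to\Pres(Y)$ lifting $\Ab\circ f$.

Let $\cF$ correspond to $V$ under Theorem~\ref{Thm:Structure}. Then $f^*\Ab^*\cF$ is the pullback of $V$ by $y\mapsto\cO(o-y)$. In particular, its fiber at $u$ is $V_{L_0}$, and a path $\delta$ acts by transport along $\xi(\delta)$.

The jump from $i$ to $j$ at $x$ acts by the descent datum between the presentations $(\cO(-i),I_x)$ and $(\cO(-j),I_x)$. Here $\lambda=e_i-e_j$, and the first presentation has lattice
\[
N=t^{-e_i}\Bigl(\fm_x\times\prod_{x'\ne x}\widehat\cO_{X,x'}\Bigr).
\]
Put $a_l=o-e_{i_x}+e_l$ for $l\in B_x$. Then $a_i\in P(N)$. By Proposition~\ref{Prop:Stable}(1), $\tO(a_i)$ lies in $\overline{GN}$, hence in the same connected component of $Y\cap t^{-\lambda}Y$ as $N$. Since $a_i-\lambda=a_j$, formula \eqref{eq:datum} shows that the jump acts by
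\[
w(o,a_j)\,w(a_i,o)=g_{j\,i_x}^{-1}\,g_{i\,i_x}=h_{ji}.
\]
The action of $\Gamma$ commutes with transport, which gives the formula for the loop. The last statement holds because $z_{[i_x]}=1$ and $z_{[j]}^{-1}z_{[i]}=z_{[j][i]}$.
\end{proof}

We need the theorem of Kass and Wickelgren in the following form. A path $\delta$ in $\tX$ between points of $B$ pairs with $\rH^1_c(U,\Z_\ell)$, the group of torsors on $\tX$ trivialized over $B$. So it has a Poincar\'e dual $\wp(\delta)\in\rH^1(U,\Z_\ell(1))$. Then
\begin{equation}\label{eq:path}
\theta(\xi(\delta),\partial\delta)_\ell=-\wp(\delta).
\end{equation}
This is \cite[Theorem~7.1]{KW} for the relevant component of $U$. Indeed, by the construction of $\sigma$ in \cite[Sections~5 and~6]{KW}, the left side is $\sigma^{-1}\rH_1(\Ab)$ applied to the loop that $\delta$ defines in the one point compactification. (In genus $0$, where $\sigma$ is defined there by residues, both sides of \eqref{eq:path} are determined by their residues. These are given by the same local formulas as in positive genus.)

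\begin{proof}[Proof of Theorem~\ref{Thm:Reduced}]
By Lemma~\ref{Lem:Gamma}, Proposition~\ref{Prop:Pi} applies to both $\Pstack$ and $\cM$. For $\Pstack$ we have $\Gamma^0\cong K$. For $\cM$ we have $\Pi=\Theta^0$, so $\tau$ is an isomorphism by Lemma~\ref{Lem:Theta}. This computes both groups.

By Proposition~\ref{Prop:Abel}, $\tau\circ\rH_1(\Ab)$ maps \eqref{eq:H1X} to the exact sequence of Lemma~\ref{Lem:Theta}. It is the classical isomorphism on the left and the identity on the right. Hence it is an isomorphism.

The homology class of an elementary loop is represented by a composite of jumps and of paths $\delta$ with both ends in $B$. Its image in $\cH$ is $\sum\theta(\xi(\delta),\partial\delta)$, and its Poincar\'e dual is $\sum\wp(\delta)$. By \eqref{eq:path} and density, the $\ell$-adic component of $\tau\circ\rH_1(\Ab)$ is $-\wp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Main}]
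Let $X$ be integral. Then $\Pstack^{-1}$ is a $\mathbb G_m$-gerbe over $\Picbar^{-1}X$, so the two have the same covers. Moreover $\Lambda^0=\Lambda$ and $\Gamma^0=\Gamma$. The description as an abstract group now follows from Proposition~\ref{Prop:Pi} and Lemma~\ref{Lem:Gamma}(1). These also give
\[
\Pi\cong\Theta^0\times_{\prod_xF_x^{\ab}}\prod_xF_x .
\]
The map $\Theta^0\to\prod F_x^{\ab}$ is surjective, hence split. So $\Pi$ is the product of its kernel with $\prod F_x$, and by Lemma~\ref{Lem:Theta} the completion $\widehat\Pi$ is the fiber product in the theorem. This also shows that $\tau$ is the abelianization map.

Let $\tau_x$ be the projection to $\widehat F_x$. Then $\tau_x\circ\pi_1(\Ab)=\rho_x$ by Proposition~\ref{Prop:Abel}. The statement about $\wp$ was proved in Theorem~\ref{Thm:Reduced}.

The loops in $\tX$ map onto $\pi_1(A)$. Since $\tX$ is connected, for each $i\in B_x$ there is an elementary loop whose only jump is from $i$ to $i_x$. Its image in $\Gamma$ is $g_{i\,i_x}$, and these elements generate $\Gamma$. So the image of $\pi_1(\Ab)$ is dense, hence is the whole group. Surjectivity also shows that $\tau_x$ is determined by $\rho_x$, and so is canonical.

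The corollary follows, since $\tau$ is the abelianization, $\tau\circ\rH_1(\Ab)$ is an isomorphism, and $\widehat F_x$ is abelian exactly when $r_x\le2$.
\end{proof}

\section{The failure of duality for reducible curves}\label{Sec:Reducible}

Here we prove Theorem~\ref{Thm:Criterion}. We first reduce it to linear algebra. Write $D_x$ for the image of $D\in\Lambda^0$ in $F_x^{\ab}$, and define
\[
\kappa\colon{\textstyle\bigwedge^2}\Lambda^0\to\bigoplus_x{\textstyle\bigwedge^2}F_x^{\ab},\qquad D\wedge D'\mapsto(D_x\wedge D'_x)_x .
\]

For $\Sigma'\subset\Sigma$, let $\sG(\Sigma')$ be the following connected bipartite graph. Its \textbf{black} vertices are the points of $\Sigma'$, its \textbf{white} vertices are the connected components of $X_{\Sigma'}$, and its edges are the blocks at points of $\Sigma'$, oriented from white to black.

Summing over blocks maps $\Lambda^0$ to the group of cycles of $\sG(\Sigma')$, and this map is surjective. Indeed, lift a cycle to a divisor supported over $\Sigma'$. It has total degree zero on each connected component of $X_{\Sigma'}$. So it can be corrected to an element of $\Lambda^0$ by differences of branches through a common point of $X_{\Sigma'}$.

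Taking $\Sigma'=\{x\}$, we see that $\Lambda^0\to F_x^{\ab}$ is surjective if $X_{\{x\}}$ is connected, and has infinite cokernel otherwise. In particular, condition (i) of Theorem~\ref{Thm:Criterion} implies that $\kappa$ is not surjective.

\begin{lm}\label{Lem:Kappa}
The map $\rH_1(\Ab)\colon\rH_1(X)\to\rH_1(\Pstack^{-1})$ is injective. Its cokernel surjects onto $\Coker\kappa\otimes\Zhat$, and this surjection is an isomorphism if {\rm(i)} does not hold. Consequently $\rH_1(\Ab)$ is an isomorphism if and only if $\kappa$ is surjective.
\end{lm}

\begin{proof}
The surjection $K\to\Lambda^0$ has kernel $C=\prod[F_x,F_x]$. So $K^{\ab}\cong\Lambda^0\oplus C/[K,K]$. Since $\tau\circ\rH_1(\Ab)$ is an isomorphism, $\rH_1(\Ab)$ is injective, and its cokernel is the completion of $C/[K,K]$.

Put $C'=\prod[F_x,[F_x,F_x]]$. Then $C/C'=\bigoplus\bigwedge^2F_x^{\ab}$, and the image of $[K,K]$ in this group is the image of $\kappa$. This gives the surjection. If (i) does not hold, then $K\to F_x$ is surjective whenever $r_x\ge3$. Since $[F_x,F_x]\subset K$, we get $C'\subset[K,K]$, and the surjection is an isomorphism.
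\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
By a \textbf{relation} we mean a family of alternating forms $\omega_x$ on $F_x^{\ab}$, not all zero, with values in $\Z/p$ for some prime $p$, such that
\[
\sum_x\omega_x(D_x,D'_x)=0\qquad\text{for all }D,D'\in\Lambda^0 .
\]
A relation exists exactly when $\kappa$ is not surjective. If the forms vanish outside $\Sigma'$, we may equally let $D$ and $D'$ run over the cycles of $\sG(\Sigma')$. By Lemma~\ref{Lem:Kappa}, we must show that a relation exists if and only if (i) or (ii) holds. We have seen that (i) implies the existence of a relation.

Suppose (ii) holds. For a cycle $D$, let $D_{xw}$ be the sum of its coefficients on the edges joining the black vertex $x$ to the white vertex $w$. Put
\[
\omega_x(D_x,D'_x)=\sum_wD_{xw}D'_{xw}\pmod2 .
\]
This formula defines a form on $F_x^{\ab}$. It is alternating because $\sum_wD_{xw}=0$, and nonzero because $x$ has at least three neighbors. Each $w$ has exactly two neighbors $x,y$, and $D_{xw}=-D_{yw}$. So every term of $\sum_x\omega_x(D_x,D'_x)$ occurs twice, and we have a relation.

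Conversely, suppose that a relation exists and (i) does not hold. Choose a relation whose support $\Sigma'$ is minimal, and put $\sG=\sG(\Sigma')$. We show that $\Sigma'$ satisfies (ii). Each $x\in\Sigma'$ has $r_x\ge3$. Hence $\sG-x$ is connected, and the cycles map onto $F_x^{\ab}$.

If two edges $S,S'$ join $x$ to the same white vertex, then $e_S-e_{S'}$ is a cycle meeting no other black vertex. It therefore lies in the radical of $\omega_x$. So $\omega_x$ descends to a space whose dimension is one less than the number of neighbors of $x$. As $\omega_x\ne0$, the vertex $x$ has at least three neighbors. Since each $\sG-x$ is connected, every white vertex then has at least two neighbors.

Suppose some white vertex $w$ has three or more neighbors. Choose an edge $S_0$ from $w$ to a black vertex $x$. The vectors $e_S-e_{S_0}$ generate $F_x^{\ab}$, so there are edges $S_1,S_2$ at $x$ with
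\[
\omega_x(e_{S_1}-e_{S_0},\,e_{S_2}-e_{S_0})\ne0 .
\]
Let $w_1,w_2$ be their white ends. They cannot be joined to $w$ in $\sG-x$ by two paths without a common black vertex. Otherwise, closing these paths up through $S_0$ and through $S_1$ or $S_2$ would give two cycles whose only common black vertex is $x$, and this would violate the relation.

Apply the max-flow min-cut theorem in the connected graph $\sG-x$, with unit supplies at $w_1$ and $w_2$, sink $w$, unit capacity at black vertices, and no other constraints. It gives a black vertex $v\ne x$ such that neither $w_1$ nor $w_2$ lies in the component $\mathsf C$ of $w$ in $\sG-\{x,v\}$. Since $w$ has three neighbors, $\mathsf C$ contains a black vertex.

Choose a simple path $\varpi$ from $x$ to $v$ that starts with $S_0$ and has its interior in $\mathsf C$. For a cycle $D$, the part of $D$ on the edges meeting $\mathsf C$ has boundary $m(v-x)$ for some integer $m$. Replace this part by $m\varpi$, and call the resulting cycle $\phi(D)$.

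For black $y\in\mathsf C$, the vectors $\phi(D)_y$ are all multiples of one vector, so $\omega_y$ vanishes on them. For black $y\notin\mathsf C$, we have $\phi(D)_y=\phi_y(D_y)$ for an endomorphism $\phi_y$ of $F_y^{\ab}$. Namely, $\phi_y$ is the identity if $y\ne x,v$, while $\phi_x$ and $\phi_v$ send every edge meeting $\mathsf C$ to the edge of $\varpi$ at that vertex and fix the other edges.

Evaluating our relation on $\phi(D)$ and $\phi(D')$ shows that the forms $\phi_y^*\omega_y$, for $y\notin\mathsf C$, sum to zero on cycles. They are not all zero, because $\phi_x$ fixes the edges $S_0,S_1,S_2$. This is a relation with smaller support, a contradiction. So every white vertex has exactly two neighbors, and (ii) holds.
\end{proof}

\begin{exa}
Take three copies of $\mathbb P^1$, and identify the three points $0$ and the three points $\infty$ to form two ordinary $3$-fold points. Then (ii) holds and (i) does not. The group $\Lambda^0\cong\Z^2$ maps isomorphically to both groups $F_x^{\ab}$, so $\Coker\kappa\cong\Z$. Hence $\rH_1(X)\cong\Zhat^2$, while $\rH_1(\Pstack^{-1})\cong\Zhat^3$.
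\end{exa}

\begin{exa}
Attach a line to a rational curve with one node, so that the node becomes an ordinary $3$-fold point. Then (i) holds. The group $K$ is the kernel of a surjection from a free group of rank $2$ onto $\Z$, so it is free of infinite rank. Hence $\rH_1(X)\cong\Zhat$, while $\rH_1(\Pstack^{-1})$ is not topologically finitely generated.
\end{exa}

\end{document}
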